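# The Eyring–Kramers law for jump processes with symmetries: the general case, uniformly in the group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Arrhenius exponent and the prefactor of every eigenvalue of a metastable Markovian jump process that is invariant under a group, in each representation of that group. We assume neither reversibility nor any non-degeneracy. The prefactors are eigenvalues of explicit matrices attached to the cycles of the quotient graph. The reduction to these matrices has an error of order $\delta/\kappa$, where $\delta$ measures the separation of time scales and $\kappa$ is a spectral gap of the representation. This bound is sharp, and its constant does not depend on the group, which may be infinite. For reversible processes we also prove a law in which $\kappa$ does not appear. Mean first-passage times are obtained with the same uniformity.

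*2020 Mathematics Subject Classification.* 60J27 (primary), 20C35, 15A18 (secondary).

## 1 Introduction

At low temperature $\varepsilon$, a diffusion in a potential with several wells moves between the local minima at rates of the form $c\,e^{-h/\varepsilon}$. The Eyring–Kramers law identifies the prefactor as well as the exponent. Its spectral form says that the small eigenvalues of the generator satisfy
$$\lambda=-\zeta\, e^{-H/\varepsilon}\,[1+o(1)]\tag{1.1}$$
with explicit $H$ and $\zeta$. For potentials in general position this was proved in [6, 14]; see [5] for reversible chains.

Symmetry rules out general position. Berglund and Dutercq [2] proved (1.1) for jump processes invariant under a finite group $G$, by splitting the spectrum according to irreducible representations. Their Theorems 3.2, 3.5 and 3.9 require reversibility, a strict metastable order of the orbits, and the absence of coincidences between barriers other than those forced by $G$. In dimension at least two they also exclude cancellations in a certain Schur complement. Such a cancellation occurs whenever two free orbits are each other's most likely destination. The dependence of the errors on $G$ is not controlled. The results were extended to gradient diffusions in [9].

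Some of these restrictions have been lifted in work that does not use a group action. Michel [18] treats all Morse potentials. Bony, Le Peutrec and Michel [4] treat non-reversible diffusions with a Gibbs invariant measure, including degenerate landscapes. For non-reversible jump processes, the exponents go back to Wentzell [20]. The prefactors were found by Gorban and Radulescu [13] for totally separated rates, and by Gan and Cameron [12] when all optimal $W$-graphs are unique. Without genericity, the limiting dynamics on the successive time scales is described in [3, 10, 17, 19]. For one fixed finite process, leading terms of eigenvalues can also be extracted by general perturbation algorithms [1, 8, 15]. These works do not give bounds that are uniform over symmetry groups.

We remove all the restrictions of [2] at once and control the dependence on the group. Let $L^\rho$ be the part of the generator belonging to a unitary representation $\rho$. Theorem 3.1 states that on each time scale $e^{H/\varepsilon}$,
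$$e^{H/\varepsilon}L^\rho\ \text{ is similar to }\ (-M_H+E)\oplus F,\qquad \|E\|+\|F^{-1}\|\le K\delta/\kappa .$$
Here $M_H$ is explicit and independent of $\varepsilon$, and $\delta$ is exponentially small when the rates are exactly exponential. The constant $K$ depends only on the weighted quotient graph, and not on $G$, $\rho$ or the number of states. For a finite process $\kappa\ge D^{-2}$, where $D$ is the largest diameter of a lifted cycle. The further results are as follows.

- Theorem 3.2 gives (1.1) for all eigenvalues, with the optimal power of $\delta$ in the error.
- Theorem 3.3 gives a relative error bound, uniform in $G$ and $\rho$, for reversible processes. The range $\delta\ll\kappa$ in which it applies cannot be enlarged.
- Theorem 3.4 describes what replaces (1.1) outside this range for reversible processes. It holds for all groups and representations at once. When the depths and heights of the orbits are distinct, it gives the eigenvalues by a matrix continued fraction.
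- Theorem 3.5 gives the mean first-passage time to any invariant set.

Our constants do depend on the size of the quotient graph, and we do not treat diffusions.

Several ingredients are borrowed. The hierarchy of cycles is Freidlin's [11], in the form of [10] and with the ordering of [12]. We run it on the quotient graph and count loops as exits, which makes it independent of the group. Twisted operators on quotient graphs are classical, see [7]. Resolvents are used to study metastability in [16], and iterated Schur complements of graded matrices appear in [1, 18].

Section 2 defines the objects and Section 3 states the results. Section 4 contains examples, including those showing sharpness. The proofs occupy Sections 5 to 7.

*Notations.* We write $|\cdot|$ for Hilbert norms and cardinalities, and $\|f\|=\max_a|f(a)|$. Operator norms refer to $\|\cdot\|$. Two lists of non-negative numbers *agree up to* $1+O(x)$ if, after sorting, corresponding terms differ by such a factor.

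## 2 Setting

### 2.1 The quotient graph

Let $L$ generate an irreducible jump process on a countable set $\mathcal X$ with at least two points. A *transition* is a pair $x\ne y$ with $L_{xy}>0$. A group $G$ acts on $\mathcal X$ with finite stabilisers $G_x$, and $L_{gx,gy}=L_{xy}$. We assume that there are finitely many orbits of transitions. This covers every finite process with any group of symmetries, including the trivial one.

Choose one state in each orbit. These states are the vertices of the *quotient graph* $\mathcal Q$. Its arcs are the orbits of transitions, so loops and multiple arcs may occur. Each arc $e$ contains a transition $(e_-,g_ee_+)$, where $e_\pm$ are vertices and $g_e\in G$. The total rate of the transitions of type $e$ leaving $e_-$ is
$$w_e=\frac{|G_{e_-}|}{|G_{e_-}\cap G_{g_ee_+}|}\,L_{e_-,\,g_ee_+}.$$
Our only assumption on the rates is
$$w_e=c_e\,e^{-h_e/\varepsilon}(1+\eta_e),\qquad c_e>0,\quad h_e\in\mathbb R,\quad|\eta_e|\le\eta .\tag{2.1}$$

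**Convention.** Unless stated otherwise, $K$ and the constants in $O(\cdot)$ depend only on the number of arcs and on $\min c_e$ and $\max c_e$. The value of $K$ may change from line to line.

Let $\rho$ be a unitary representation of $G$ on a finite-dimensional space $W$. Write $W_a=W^{G_a}$, and let $P_a$ be the orthogonal projection onto $W_a$. A function $f:\mathcal X\to W$ with $f(gx)=\rho(g)f(x)$ is determined by its values at the vertices, which form an element of $\mathcal F=\bigoplus_aW_a$. On such functions $L$ acts by
$$(L^\rho f)(a)=\sum_{e_-=a}w_e\big(T_ef(e_+)-f(a)\big),\qquad T_e=P_{e_-}\rho(g_e)\big|_{W_{e_+}}.\tag{2.2}$$
Each $T_e$ is a contraction. For finite $G$, the spectrum of $L$ is the union of the spectra of the $L^\rho$ over irreducible $\rho$, each repeated $\dim\rho$ times. For $G=\mathbb Z^d$, the $L^\rho$ are the Bloch operators.

### 2.2 Cycles

We construct strongly connected subgraphs of $\mathcal Q$ called *cycles*. A cycle $B$ carries a number $\Lambda_B$ and two functions $u_B\ge0$ and $\nu_B>0$ on its vertices. A single vertex without arcs is a cycle, with $\Lambda=-\infty$, $u=0$ and $\nu=1$.

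An *exit* of $B$ is an arc that starts in $B$ and is not an arc of $B$. It may end in $B$. Put
$$\Gamma_B=\min_{e\text{ exit of }B}\big(u_B(e_-)+h_e\big),$$
and let $\mathcal O_B$ be the set of *optimal* exits, those attaining the minimum. Define
$$r_B=\sum_{e\in\mathcal O_B}\nu_B(e_-)c_e,\qquad p_e=\frac{\nu_B(e_-)c_e}{r_B}\quad(e\in\mathcal O_B).$$

Let $\mathcal P\ne\{\mathcal Q\}$ be a family of cycles whose vertex sets form a partition. Its *skeleton chain* has transition probabilities $P(B,B')=\sum_{e\in\mathcal O_B,\,e_+\in B'}p_e$. Among the closed communicating classes of this chain, choose one for which $\max\Gamma_B$ is least, and let $\pi$ be its invariant probability. Replace the class by a new cycle $C$, the union of its members and of their optimal exits. The members are the *children* of $C$; there may be only one. Set
$$\Lambda_C=\max_B\Gamma_B,\qquad u_C|_B=u_B+\Lambda_C-\Gamma_B,\qquad \nu_C|_B=\frac{\pi_B}{Z_Cr_B}\,\nu_B,\qquad Z_C=\sum_{\Gamma_B=\Lambda_C}\frac{\pi_B}{r_B}.\tag{2.3}$$
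We start from the single vertices. Each step uses at least one new arc, so the construction ends with $\mathcal Q$, for which $\Gamma_{\mathcal Q}=+\infty$. It depends only on $(\mathcal Q,c,h)$.

The finite values of $\Gamma_B$ are called *scales*. Let $\theta$ be the least distance between two different scales ($\theta=\infty$ if there is only one), and put
$$\delta=\eta+e^{-\theta/\varepsilon}.$$

The exits of $C$ are the non-optimal exits of its children. For such an exit $e$ of a child $B$,
$$u_C(e_-)+h_e-\Lambda_C=u_B(e_-)+h_e-\Gamma_B>0.$$
Hence $\Gamma_C>\Lambda_C$, and the values $\Lambda_C$ are non-decreasing along the construction. The same identity and induction give the following properties.

- **(C1)** $\Gamma_B\ge\Lambda_B+\theta$, and $u_B(e_-)+h_e\ge\Gamma_B+\theta$ for every non-optimal exit $e$ of $B$.
- **(C2)** $u_B(e_-)+h_e\le\Lambda_B$ for every arc $e$ of $B$.
- **(C3)** $u_B$ takes values in $\{0\}\cup[\theta,\infty)$, and $\sum_{u_B(a)=0}\nu_B(a)=1$.
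- **(C4)** The numbers $\nu_B(a)$, $r_B$, $p_e$ and $\pi_B$ lie in $[1/K,K]$.

For a scale $H$, let $\mathcal P_H$ be the family reached when all cycles with $\Lambda_C<H$, and no others, have been formed. Call $B\in\mathcal P_H$ *fast*, *critical* or *frozen* according as $\Gamma_B<H$, $\Gamma_B=H$ or $\Gamma_B>H$. Every cycle with $\Gamma_B=H$ belongs to $\mathcal P_H$. By construction, no closed class of the skeleton chain on $\mathcal P_H$ consists of fast cycles only.

### 2.3 Reduced matrices

Put $q_e(f)=|f(e_-)-\rho(g_e)f(e_+)|^2$. For a cycle $B$, let $W_B$ be the space of $\phi\in\bigoplus_{a\in B}W_a$ such that $q_e(\phi)=0$ for all arcs $e$ of $B$. Such a $\phi$ satisfies
$$T_e\phi(e_+)=\phi(e_-),\qquad T_e^*\phi(e_-)=\phi(e_+)\qquad(e\in B).\tag{2.4}$$
The norm $|\phi(a)|$ does not depend on $a\in B$. We take it as the Hilbert norm on $W_B$, so that evaluation at $a$ is an isometry $\iota_{B,a}:W_B\to W_a$.

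The transitions belonging to arcs of $B$ form a graph on the orbits in $B$. We call its undirected connected components the *lifts* of $B$. The elements of $W_B$ are the equivariant functions that are constant on each lift. Thus $W_B\cong W^{G_B}$, where $G_B$ is the stabiliser of one lift. If the representatives are chosen so that $g_e=1$ on a spanning tree of $B$, then $G_B$ is generated by the $G_a$ and $g_e$ with $a,e$ in $B$.

The *gap* $\kappa$ of $\rho$ is the largest number in $(0,1]$ such that, for every cycle $B$ and every $f\in\mathcal F$,
$$\kappa\, d_B(f)^2\le\sum_{e\in B}q_e(f),\qquad\text{where } d_B(f)=\min_{\phi\in W_B}\max_{a\in B}|f(a)-\phi(a)|.\tag{2.5}$$
For the trivial representation, $\kappa\ge1/K$. If $\mathcal X$ is finite and all lifts have diameter at most $D$, then $\kappa\ge D^{-2}$ for every $\rho$. To see this, take for $\phi$ the average of $f$ over each lift.

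Define two maps from $\mathcal F$ to $W_B$ by
$$\mathbf P_Bf=\sum_{e\in\mathcal O_B}p_e\,\iota_{B,e_-}^*T_ef(e_+),\qquad R_Bf=\sum_{u_B(a)=0}\nu_B(a)\,\iota_{B,a}^*f(a).$$
Note that $|\mathbf P_Bf|\le\sum_{e\in\mathcal O_B}p_e|f(e_+)|$, so $\mathbf P$ is dominated by the skeleton chain. For disjoint cycles we regard $\bigoplus W_B$ as a subspace of $\mathcal F$, and write $\phi_B$ for the components of $\phi$.

Fix a scale $H$. Let $\mathcal F_H$ be the sum of the $W_B$ over critical and frozen $B$, and let $R_H=(R_B)_B:\mathcal F\to\mathcal F_H$. For $\phi\in\mathcal F_H$, let $S_H\phi\in\bigoplus_{B\in\mathcal P_H}W_B$ be the extension of $\phi$ that satisfies
$$(S_H\phi)_B=\mathbf P_BS_H\phi\quad\text{for all fast }B.\tag{2.6}$$
The skeleton chain leaves the set of fast cycles almost surely. By domination and (C4), the Neumann series therefore inverts the system (2.6), and the inverse has norm at most $K$. Moreover $\|S_H\|\le1$, $\|R_H\|\le1$ and $R_HS_H=1$. The *reduced matrix* on $\mathcal F_H$ is
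$$(M_H\phi)_B=\begin{cases}r_B\,(\phi_B-\mathbf P_BS_H\phi)&\text{if $B$ is critical,}\\0&\text{if $B$ is frozen.}\end{cases}$$

Finally, let $C$ be a cycle having a child with $\Gamma_B=H$. The maps $\mathbf P_B$ define an operator $\mathbf P$ on $\mathcal F_C=\bigoplus_{B\text{ child of }C}W_B$. Split it into blocks indexed by the sign $-,0,+$ of $\Gamma_B-H$. The *local matrix* is
$$M_{C,H}=\operatorname{diag}(r_B)\,\big[1-\mathbf P_{00}-\mathbf P_{0-}(1-\mathbf P_{--})^{-1}\mathbf P_{-0}\big].\tag{2.7}$$
None of these matrices depends on $\varepsilon$. Their size is at most $\dim\rho$ times the number of orbits.

## 3 Results

### 3.1 General processes

**Theorem 3.1 (Uniform reduction).** *There is a $K$ such that the following holds whenever $\gamma:=\delta/\kappa\le1/K$. For each scale $H$ there are an $L^\rho$-invariant splitting $\mathcal F=\mathcal F'\oplus\mathcal F''$ and an isomorphism $U:\mathcal F_H\to\mathcal F'$ such that*
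$$\big\|e^{H/\varepsilon}U^{-1}L^\rho U+M_H\big\|\le K\gamma,\qquad\big\|\big(e^{H/\varepsilon}L^\rho|_{\mathcal F''}\big)^{-1}\big\|\le K\gamma .$$
*Moreover $\|U-S_H\|\le K\gamma$, and the projection onto $\mathcal F'$ along $\mathcal F''$ is within $K\gamma$ of $S_HR_H$.*

**Theorem 3.2 (Eyring–Kramers law).** *Fix $G$, $\rho$ and $(\mathcal Q,c,h)$, and let $\delta$ be small enough. In this theorem the constants may depend on all these data.*

1. *The nonzero eigenvalues of $M_H$ are those of the local matrices $M_{C,H}$, counted with multiplicity. They have positive real part, and their number is*
$$\sum_{B:\ \Gamma_B=H}\dim W^{G_B}-\sum_{C:\ \Lambda_C=H}\dim W^{G_C}.\tag{3.1}$$
2. *Let $\zeta\ne0$ be an eigenvalue of $M_H$ with algebraic multiplicity $k$ and largest Jordan block of size $m$. Then exactly $k$ eigenvalues of $L^\rho$ satisfy*
$$\lambda=-\zeta\,e^{-H/\varepsilon}\big[1+O(\delta^{1/m})\big].\tag{3.2}$$
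*Their mean satisfies (3.2) with error $O(\delta)$.*
3. *As $H$ and $\zeta$ vary, this accounts for all nonzero eigenvalues of $L^\rho$. The eigenvalue $0$ has multiplicity $\dim W^G$.*

For finite $G$, the dimension of $W^{G_B}$ is the average of the character of $\rho$ over $G_B$. Thus (3.1) determines all Arrhenius exponents in $\rho$ from characters alone.

### 3.2 Reversible processes

Here we assume, as in [2], that
$$L_{xy}=\frac{k_{xy}}{m_x}\,e^{-(V_{xy}-V_x)/\varepsilon},$$
where $k_{xy}$ and $V_{xy}$ are symmetric and all data are $G$-invariant. In particular $\eta=0$. For a vertex $a$, and an arc $e$ containing the transition $(x,y)$, put $V_e=V_{xy}$ and
$$\mu_a=\frac{m_a}{|G_a|}\,e^{-V_a/\varepsilon},\qquad J_e=\mu_{e_-}w_e=\frac{k_{xy}}{|G_x\cap G_y|}\,e^{-V_e/\varepsilon}.$$
The reversed arc $\bar e$, which may equal $e$, satisfies $J_{\bar e}=J_e$ and $T_{\bar e}=T_e^*$. Hence $-L^\rho$ is self-adjoint for $\|f\|_\mu^2=\sum_a\mu_a|f(a)|^2$, with quadratic form
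$$Q(f)=\tfrac12\sum_eJ_e\,q_e(f).$$

**Theorem 3.3 (Uniform relative error).** *Form the list consisting of $\dim W^G$ zeros and of the numbers $\zeta e^{-H/\varepsilon}$, where $\zeta$ runs through the nonzero eigenvalues of all the $M_{C,H}$. If $\delta/\kappa\le1/K$, the eigenvalues of $-L^\rho$ agree with this list up to $1+O(\sqrt{\delta/\kappa})$.*

When $\kappa$ is comparable to $\delta$ or smaller, different scales interact and this law fails (Example 4.3). The next result has no restriction on $\kappa$. For each value $v$ of $a\mapsto V_a$, define a quadratic form on $\bigoplus_{V_a=v}W_a$ by
$$\operatorname{cap}_v(\phi)=\min\big\{Q(f):\ f=\phi\text{ on }\{V_a=v\},\ f=0\text{ on }\{V_a<v\}\big\}.$$

These forms can be evaluated to leading order when the quotient is *non-degenerate*. By this we mean that the $V_a$ are distinct, and that $V_e=V_{e'}$ only for $e'\in\{e,\bar e\}$. In that case let $\mathcal T$ be the minimal spanning tree for the heights $V_e$, and choose the representatives so that $g_e=1$ on its arcs. Let $o(e)$ be the lowest vertex that can be reached from $e_-$ along arcs of height less than $V_e$.

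If $e\notin\mathcal T$, then $o(e)=o(\bar e)$. If $e\in\mathcal T$ and $b=o(e)$ is higher than $a=o(\bar e)$, we call $b$ a *tributary* of $a$ and put $J_b=J_e$. Each vertex except the lowest is a tributary of exactly one vertex. For the lowest vertex put $J_a=0$. Starting from the highest vertex, define non-negative operators $Y_a$ on $W_a$ by
$$Y_a=P_a\bigg[\frac12\sum_{e\notin\mathcal T,\ o(e)=a}J_e\big(2-\rho(g_e)-\rho(g_e)^{-1}\big)+\sum_{b\text{ tributary of }a}\Big(J_b-J_b^2\,(Y_b+J_b)^{-1}P_b\Big)\bigg].\tag{3.3}$$

**Theorem 3.4 (All groups and representations).** *Let $\theta'$ be the least nonzero difference between two of the $V_a$ or between two of the $V_e$, and assume $e^{-\theta'/\varepsilon}\le1/K$. Then the eigenvalues of $-L^\rho$ agree up to $1+O(e^{-\theta'/2\varepsilon})$ with*

1. *the eigenvalues of the forms $\operatorname{cap}_v$ relative to $\|\cdot\|_\mu^2$;*
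2. *the eigenvalues of the operators $(Y_a+J_a)/\mu_a$, if the quotient is non-degenerate.*

Part 1 is a matrix version of the ratio of capacity to mass in [5]. For $G=\mathbb Z^d$, the theorem gives every Bloch band with a relative error that is uniform in the quasi-momentum.

### 3.3 First-passage times

Reversibility is no longer assumed. Let $\mathcal A$ be a non-empty proper set of vertices, and let $\tau_{\mathcal A}$ be the first-hitting time of the union of their orbits. Put $H=\max\{\Gamma_B:B\cap\mathcal A=\emptyset\}$.

**Theorem 3.5 (Mean first-passage times).** *The system*
$$t_B=0\ \text{ if }B\cap\mathcal A\neq\emptyset,\qquad t_B=\frac{\mathbf 1_{\{\Gamma_B=H\}}}{r_B}+\sum_{B'}P(B,B')\,t_{B'}\ \text{ otherwise,}\tag{3.4}$$
*has a unique solution on $\mathcal P_H$. If $\delta\le1/K$, then for every state $x$ whose orbit lies in $B\in\mathcal P_H$,*
$$\mathbb E_x[\tau_{\mathcal A}]=e^{H/\varepsilon}\,[t_B+O(\delta)].$$

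Suppose that $\mathcal A$ meets exactly the frozen cycles and that there is a single critical cycle $B_*$. Then $1/t_{B_*}$ is the nonzero eigenvalue of $M_H$ for the trivial representation. We recover $\mathbb E_x[\tau_{\mathcal A}]=|\lambda|^{-1}[1+O(\delta)]$ for $x$ with orbit in $B_*$. For other starting points, the leading term is multiplied by the probability that the skeleton chain visits $B_*$ before meeting $\mathcal A$.

## 4 Examples

**Example 4.1 (Simple cycles).** Let $C$ have children $B_1,\dots,B_l$ with distinct $\Gamma_{B_i}$, the largest being $\Gamma_{B_1}$. Suppose that $B_i$ has a single optimal exit $e_i$, ending in $B_{i+1}$ (indices modulo $l$). Let $\mathbf T_i=\iota^*T_{e_i}\iota:W_{B_{i+1}}\to W_{B_i}$. Then (2.7) gives
$$M_{C,\Gamma_{B_1}}=r_{B_1}(1-\mathbf T_1\cdots\mathbf T_l),\qquad M_{C,\Gamma_{B_i}}=r_{B_i}\cdot1\quad(i\ge2).$$
For trivial $G$ this is the generic law of [12, 13]. If the $B_i$ are free orbits, $\mathbf T_1\cdots\mathbf T_l=\rho(g_{e_1}\cdots g_{e_l})$ is unitary, and complex prefactors $r_{B_1}(1-e^{i\alpha})$ appear.

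In the reversible case with $l=2$ we have $\mathbf T_2=\mathbf T_1^*$. The prefactors on the scale $\Gamma_{B_1}$ are then the nonzero numbers $r_{B_1}\sin^2\alpha$, where $\alpha$ runs through the principal angles between the fixed spaces of two adjacent lifts. In the example $N=8$ of [2], with the representation $\pi_{1,-}$, these spaces are lines at an angle $\pi/8$ and $r_{B_1}$ contains a factor $4$. This explains the factor $4\sin^2(\pi/8)=2-\sqrt2$ found there.

For two free orbits, $1-\mathbf T_1\mathbf T_1^*=0$. This is the cancellation excluded in [2]. The missing eigenvalues are produced by later cycles.

**Example 4.2 (Holonomy).** Let $\mathbb Z_2$ act antipodally on a reversible ring of six states with non-degenerate quotient, and let $\rho$ be the sign representation. The quotient is a triangle. Its highest edge $e$ lies outside $\mathcal T$ and has $\rho(g_e)=-1$. By (3.3), the lowest vertex $a$ contributes an eigenvalue close to $-4J_e/\mu_a$.

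The factor $\rho(g_e)$ in (2.2) cannot be removed by changing representatives. It is missing from the off-diagonal entries in [2, Proposition 3.4] (arXiv version), which would give this irreducible process a second zero eigenvalue.

**Example 4.3 (The bound $\delta/\kappa$ is sharp).** Let $G=\mathbb Z_N^2\rtimes\mathbb Z_2$ with $N\ge3$, where the generator $s$ of $\mathbb Z_2$ exchanges the coordinates, and let $t=(0,1)$. On $\mathcal X=G$, let $x$ jump to each of $xt^{\pm1}$ at rate $1$, and to $xs$ at rate $\delta=e^{-1/\varepsilon}$. The weighted quotient graph does not depend on $N$.

Take $W=\mathbb C^2$, $\rho(t)=\operatorname{diag}(1,e^{2\pi i/N})$, and let $\rho(s)$ exchange the coordinates. Then $\kappa$ is of the order of $\omega=2-2\cos(2\pi/N)$, and $M_1$ is the $1\times1$ matrix $1$. With $y=\omega/\delta$,
$$-e^{1/\varepsilon}L^\rho=\begin{pmatrix}1&-1\\-1&1+y\end{pmatrix}\quad\text{has eigenvalues}\quad1+\frac y2\pm\sqrt{1+\frac{y^2}4}.$$
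For large $y$ these are $1-y^{-1}+O(y^{-2})$ and $y+O(1)$. So both main bounds of Theorem 3.1 are attained up to constants. For fixed $y$, the eigenvalues differ from the values $1$ and $y$ predicted by Theorem 3.3.

**Example 4.4 (The powers of $\delta$ are sharp).** Let $G$ be trivial and $\delta=e^{-1/\varepsilon}$. For a one-way ring of $n$ states with rates $1,\dots,1,\delta$, the matrix $M_0$ has a Jordan block of size $n-1$ for $\zeta=1$, and
$$\det(z-L)=(z+1)^{n-1}(z+\delta)-\delta .$$
The roots near $-1$ lie at distance asymptotic to $\delta^{1/(n-1)}$ from it. Hence the power $1/m$ in (3.2) is optimal for every $m$.

A path of three states with forward rates $1$ and backward rates $\delta$ is reversible, and $-L$ has eigenvalues $0$ and $1+\delta\pm\sqrt\delta$. Hence the power $1/2$ of the small parameter in Theorems 3.3 and 3.4 is optimal.

**Example 4.5 (Theorem 3.4 needs reversibility).** The walk on $\mathbb Z_N$ with rate $1+\eta$ to the right and rate $1$ to the left has the eigenvalue
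$$-(2+\eta)\big(1-\cos(2\pi/N)\big)+i\eta\sin(2\pi/N).$$
For any fixed $\eta>0$, its ratio to the value at $\eta=0$ is unbounded in $N$. Without reversibility, the data $(c,h)$ in (2.1) therefore do not determine the eigenvalues with a relative error uniform over all groups.

## 5 Proofs – Cycles

Throughout the proofs $\delta\le1/K$. A family $(J_e)_{e\in B}$ is a *circulation* if inflow equals outflow at every vertex of $B$.

**Lemma 5.1.** *Let $J$ be a circulation on a cycle $B$ with all $J_e\ge j>0$. For $f\in\mathcal F$ put*
$$\xi(a)=\sum_{e\in B,\ e_-=a}J_e\big(T_ef(e_+)-f(a)\big).$$
*Then*
$$\sum_{a\in B}\iota_{B,a}^*\,\xi(a)=0\qquad\text{and}\qquad d_B(f)\le\frac2{\kappa j}\sum_{a\in B}|\xi(a)|.$$
*For scalar functions, the same holds with all arcs reversed and with $1/K$ in place of $\kappa$.*

*Proof.* For $\phi\in W_B$, (2.4) and the circulation property give
$$\sum_a\langle\phi(a),\xi(a)\rangle=\sum_{e\in B}J_e\big[\langle\phi(e_+),f(e_+)\rangle-\langle\phi(e_-),f(e_-)\rangle\big]=0,$$
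which is the first claim. Next,
$$q_e(f)=|f(e_-)|^2+|f(e_+)|^2-2\operatorname{Re}\langle f(e_-),T_ef(e_+)\rangle.$$
Using the circulation property again, for every $\phi\in W_B$,
$$\sum_{e\in B}J_eq_e(f)=-2\operatorname{Re}\sum_a\langle f(a),\xi(a)\rangle=-2\operatorname{Re}\sum_a\langle f(a)-\phi(a),\xi(a)\rangle .$$
With (2.5) this gives $j\kappa\,d_B(f)^2\le2d_B(f)\sum_a|\xi(a)|$. Reversing all arcs turns a circulation into a circulation, which proves the last statement. ∎

Let $\mu_B$ be the invariant probability of the process on the vertices of $B$ that uses only the arcs of $B$, with rates $w_e$. The next lemma is a quantitative form of the computation of invariant measures in [10].

**Lemma 5.2.** *For every cycle $B$, $\ \mu_B(a)=\nu_B(a)\,e^{-u_B(a)/\varepsilon}\,[1+O(\delta)]$.*

By (C1), (C2) and (C4), this implies
$$J^B_e:=\mu_B(e_-)w_e\ge K^{-1}e^{-\Lambda_B/\varepsilon}\quad\text{for arcs $e$ of $B$},\tag{5.1}$$
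$$\mu_B(e_-)w_e=r_Be^{-\Gamma_B/\varepsilon}\big[p_e\mathbf 1_{\{e\in\mathcal O_B\}}+O(\delta)\big]\quad\text{for exits $e$ of $B$}.\tag{5.2}$$
Note that $J^B$ is a circulation on $B$.

*Proof.* The claim is trivial for single vertices. Assume it, and hence (5.1) and (5.2), for the children $B$ of a cycle $C$.

On a child $B$ that has arcs, put $\psi=\mu_C/\mu_B$. Under $\mu_C$, the arcs of $C$ that are not arcs of $B$ carry as much flux into the vertices of $B$ as out of them. The outgoing ones are those of $\mathcal O_B$. The balance equations for $\mu_C$ and $\mu_B$ therefore give
$$\sum_{a\in B}\Big|\sum_{e\in B,\ e_+=a}J_e^B\big(\psi(e_-)-\psi(a)\big)\Big|\le2\sum_{e\in\mathcal O_B}\psi(e_-)\mu_B(e_-)w_e\le Ke^{-\Gamma_B/\varepsilon}\max\psi .$$
By the reversed form of Lemma 5.1, (5.1) and (C1), the oscillation of $\psi$ is at most $K\delta\max\psi$. Thus on every child,
$$\mu_C=\mu_C(B)\,\mu_B\,[1+O(\delta)].$$

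Put $F_B=\mu_C(B)\,r_Be^{-\Gamma_B/\varepsilon}$. By (5.2), the flux through $e\in\mathcal O_B$ is $F_Bp_e[1+O(\delta)]$. Balance between the children reads $F(1-P)=O(\delta\max F)$. The matrix $P$ is irreducible on the children, and its nonzero entries are at least $1/K$. Hence $F_B=\Phi\,\pi_B[1+O(\delta)]$ with $\Phi=\sum_BF_B$. The normalisation $\sum_B\mu_C(B)=1$ gives $\Phi=Z_C^{-1}e^{-\Lambda_C/\varepsilon}[1+O(\delta)]$. Comparing with (2.3) proves the claim for $C$. ∎

**Lemma 5.3.** *The matrix $M_H$ is block triangular, with diagonal blocks $M_{C,H}$ and $0$. If $H<\Lambda_C$, then $M_{C,H}$ is invertible. If $H=\Lambda_C$, then $0$ has algebraic multiplicity $\dim W_C$ in $M_{C,H}$. All nonzero eigenvalues of $M_{C,H}$ have positive real part.*

*Proof.* Group the members of $\mathcal P_H$ by their parent. A member with parent $C$ has its optimal exits ending in $C$, so in members whose parent is contained in $C$. Hence a path of the skeleton chain never returns to a group that it has left. The group of $C$ contains all children of $C$ with $\Gamma_B\le H$, and its other members are frozen. Expanding (2.6) in a Neumann series now gives the triangular structure, with diagonal blocks (2.7) and zero rows for the frozen cycles.

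Let $\phi$ be in the domain of $M_{C,H}$. Extend it to $\hat\phi\in\mathcal F_C$ by $0$ on the children of type $+$, and by $\hat\phi_B=\mathbf P_B\hat\phi$ on those of type $-$. Then $\|\hat\phi\|\le\|\phi\|$ and $(M_{C,H}\phi)_B=r_B(\phi_B-\mathbf P_B\hat\phi)$. With $\bar r=\max r_B$, the operator $1-M_{C,H}/\bar r$ is therefore a contraction. So the spectrum of $M_{C,H}$ lies in the disc $|\zeta-\bar r|\le\bar r$, and $0$ has no nontrivial Jordan block.

Suppose $M_{C,H}\phi=0$. Then $|\hat\phi_B|\le\sum_{B'}P(B,B')|\hat\phi_{B'}|$ for all children of type $-$ or $0$. If $H<\Lambda_C$, there is a child of type $+$, and irreducibility forces $\hat\phi=0$.

If $H=\Lambda_C$, irreducibility shows that $|\hat\phi_B|$ is constant. The identity $\hat\phi_B=\mathbf P_B\hat\phi$ then writes $\hat\phi_B$ as a convex combination of vectors of no larger norm. By strict convexity, $\iota_{B,e_-}^*T_e\hat\phi(e_+)=\hat\phi_B$ for each $e\in\mathcal O_B$. It follows that
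$$\langle\hat\phi(e_-),T_e\hat\phi(e_+)\rangle=|\hat\phi_B|^2,$$
so $q_e(\hat\phi)=0$ and $\hat\phi\in W_C$. Conversely, by (2.4), every element of $W_C$ restricts to an element of the kernel, and this restriction is injective. ∎

## 6 Proofs – Estimating eigenvalues

### 6.1 General processes

Fix a scale $H$ and write $\mathbb L=e^{H/\varepsilon}L^\rho$. Assume $\gamma=\delta/\kappa\le1/K$.

**Proposition 6.1.** *For every $f\in\mathcal F$, with $N=\|f\|+\|\mathbb Lf\|$,*
$$\|f-S_HR_Hf\|\le K\gamma N,\qquad\|R_H\mathbb Lf+M_HR_Hf\|\le K\gamma N.\tag{6.1}$$

*Proof.* For $B\in\mathcal P_H$, let $\xi_B$ be the function of Lemma 5.1 for the circulation $J^B$. By (2.2),
$$\xi_B(a)=\mu_B(a)\Big[e^{-H/\varepsilon}\,\mathbb Lf(a)-\sum_{e\text{ exit of }B,\ e_-=a}w_e\big(T_ef(e_+)-f(a)\big)\Big].\tag{6.2}$$
Suppose that $B$ has arcs. Both $H$ and $\Gamma_B$ are at least $\Lambda_B+\theta$, so (5.2) gives
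$$|\xi_B(a)|\le K\delta\,e^{-\Lambda_B/\varepsilon}N.\tag{6.3}$$
By Lemma 5.1 and (5.1), there is a $\phi_B\in W_B$ with $|f-\phi_B|\le K\gamma N$ on $B$. If $B$ has no arcs, take $\phi_B=f|_B$. This defines $\phi\in\bigoplus_{B\in\mathcal P_H}W_B$ with $\|f-\phi\|\le K\gamma N$.

Apply $\iota_{B,a}^*$ to (6.2) and sum over $a\in B$. The left-hand side vanishes by Lemma 5.1. Using Lemma 5.2, (C3) and (5.2), we obtain
$$e^{(\Gamma_B-H)/\varepsilon}\big[R_B\mathbb Lf+O(\delta N)\big]=r_B\big[\mathbf P_B\phi-\phi_B+O(\gamma N)\big].\tag{6.4}$$

For fast $B$ the exponential is at most $\delta$, so $\phi_B-\mathbf P_B\phi=O(\gamma N)$. The inverse of the system (2.6) is bounded, hence $\phi=S_HR_H\phi+O(\gamma N)$. This gives the first inequality in (6.1).

For critical $B$, (6.4) now reads $R_B\mathbb Lf=-(M_HR_Hf)_B+O(\gamma N)$. For frozen $B$, it gives $R_B\mathbb Lf=O(\delta N)$. Together these give the second inequality. ∎

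*Proof of Theorem 3.1.* We have $\|M_H\|\le K$. Let $z$ lie on the circle $|z|=\|M_H\|+1$, where $\|(z+M_H)^{-1}\|\le1$. Given $f$, put $v=(z-\mathbb L)f$, so that $N\le K(\|f\|+\|v\|)$. The second inequality in (6.1) gives $(z+M_H)R_Hf=R_Hv+O(\gamma N)$. The first then gives
$$f=S_H(z+M_H)^{-1}R_Hv+O\big(\gamma(\|f\|+\|v\|)\big).$$
For small $\gamma$ this implies $\|f\|\le K\|v\|$. Thus $z-\mathbb L$ is invertible on the circle, and
$$(z-\mathbb L)^{-1}=S_H(z+M_H)^{-1}R_H+O(\gamma).\tag{6.5}$$

Let $\Pi$ be the spectral projection of $\mathbb L$ for the interior of the circle, with range $\mathcal F'$ and kernel $\mathcal F''$. Integrating (6.5) against $1$, $z$ and $1/z$ yields
$$\Pi=S_HR_H+O(\gamma),\qquad\mathbb L\Pi=-S_HM_HR_H+O(\gamma),\qquad(\mathbb L|_{\mathcal F''})^{-1}(1-\Pi)=O(\gamma).$$
For the last identity we used that $z^{-1}(z+M_H)^{-1}$ is holomorphic outside the circle and decays like $z^{-2}$.

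The projections $\Pi$ and $S_HR_H$ are at distance less than $1$, so they have the same rank. Put $U=\Pi S_H=S_H+O(\gamma)$. Since $R_HU=1+O(\gamma)$ is invertible, $U$ is an isomorphism onto $\mathcal F'$. Finally,
$$U^{-1}\mathbb LU=(R_HU)^{-1}R_H\,\mathbb L\Pi\,S_H=-M_H+O(\gamma).\qquad∎$$

*Proof of Theorem 3.2.* Part 1 follows from Lemma 5.3.

Now $\kappa$ is a fixed positive number. By Theorem 3.1, the spectrum of $\mathbb L$ consists of the spectrum of a matrix $-M_H+O(\delta)$ and of eigenvalues of modulus at least a constant times $1/\delta$. Near $-\zeta$, the resolvent of $-M_H$ is $O(|z+\zeta|^{-m})$. So exactly $k$ eigenvalues of the perturbed matrix lie within $O(\delta^{1/m})$ of $-\zeta$. Their sum is the trace of a contour integral of $z$ times the resolvent over a fixed circle, and so equals $-k\zeta+O(\delta)$. This proves part 2.

For small $\delta$, different pairs $(H,\zeta)$ give different eigenvalues. By Lemma 5.3, their total number is
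$$\sum_C\Big(\sum_{B\text{ child of }C}\dim W_B-\dim W_C\Big)=\dim\mathcal F-\dim W_{\mathcal Q}.$$
The space $W_{\mathcal Q}$ lies in $\ker L^\rho$. By irreducibility it consists of the constant functions with values in $W^G$. This proves part 3. ∎

### 6.2 Reversible processes

The following lemma separates different masses. It does not involve $\kappa$.

**Lemma 6.2.** *Consider a connected graph with $n$ vertices, carrying masses $\mu_a>0$ and finite-dimensional Hilbert spaces. Let its arcs carry weights $J_e=J_{\bar e}>0$ and contractions $T_e=T_{\bar e}^*$. Put*
$$\Delta f(a)=\mu_a^{-1}\sum_{e_-=a}J_e\big(f(a)-T_ef(e_+)\big),\qquad Q(f)=\langle f,\Delta f\rangle_\mu.$$
*Split the vertices into ordered levels such that $\mu_b\le\beta\mu_a$ whenever $b$ is on a later level than $a$. For $\phi$ supported on level $i$, let $\hat\phi$ minimise $Q$ among the functions equal to $\phi$ on level $i$ and to $0$ on earlier levels.*

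*If $n\sqrt\beta\le1/2$, the eigenvalues of $\Delta$ agree up to $1+O(n\sqrt\beta)$ with those of the forms $\phi\mapsto Q(\hat\phi)$ relative to $\|\cdot\|_\mu^2$, taken over all levels. The implied constant is absolute.*

*Proof.* The minimiser is characterised by $\Delta\hat\phi=0$ on later levels. On those levels $|\hat\phi(a)|$ is at most a weighted average of the $|\hat\phi(e_+)|$. By the maximum principle, $\hat\phi$ is unique and $\|\hat\phi\|\le\|\phi\|$. Hence $\|\hat\phi-\phi\|_\mu^2\le n\beta\|\phi\|_\mu^2$.

Every $f$ can be written uniquely as $\sum_i\hat\phi_i$, with $\phi_i$ supported on level $i$. For $i<j$, the function $\hat\phi_j$ is supported where $\Delta\hat\phi_i=0$. Therefore
$$Q(f)=\sum_iQ(\hat\phi_i),\qquad\Big\|f-\sum_i\phi_i\Big\|_\mu\le n\sqrt\beta\,\Big\|\sum_i\phi_i\Big\|_\mu .$$
The claim follows from the min-max principle. ∎

We normalise $\max_a m_a/|G_a|=1$. By detailed balance, the prefactors of all $\mu_a$ and $J_e$ then lie in $[1/K,K]$.

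*Proof of Theorem 3.3.* **Step 1: structure of the cycles.** The measure $\mu$ is proportional to $\mu_{\mathcal Q}$. Letting $\varepsilon\to0$ in Lemma 5.2 shows that $u_{\mathcal Q}=V-\min V$ and that $\nu_{\mathcal Q}(a)$ is proportional to $m_a/|G_a|$. By (2.3), $u_{\mathcal Q}-u_B$ and $\nu_{\mathcal Q}/\nu_B$ are constant on each cycle $B$. Let $\mu_B^0$ be the total $\mu$-mass of the lowest vertices of $B$. By (C3),
$$\mu_a=\mu^0_B\,\nu_B(a)e^{-u_B(a)/\varepsilon}\quad(a\in B),\qquad J_e=\mu_B^0\,r_Be^{-\Gamma_B/\varepsilon}p_e\quad(e\in\mathcal O_B).\tag{6.6}$$

Let $\mathcal E_C$ be the set of optimal exits of the children of $C$. These sets partition the arcs. All arcs of $\mathcal E_C$ have the same height
$$\sigma_C=\Lambda_C+\min_CV=\Gamma_B+\min_BV\qquad(B\text{ any child of }C).$$
By (C1), $\sigma_C\ge\sigma_{C'}+\theta$ whenever $C'\subsetneq C$ has arcs. If $e\in\mathcal E_C$ and $\bar e\in\mathcal E_{C'}$, the cycles $C$ and $C'$ share a vertex, so they are nested. They also have the same height, so they coincide. Thus $\mathcal E_C$ is closed under reversal. Put $Q_C(f)=\frac12\sum_{e\in\mathcal E_C}J_eq_e(f)$, so that $Q=\sum_CQ_C$.

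**Step 2: separating the cycles.** Let $D_C$ be the $\mu$-orthogonal complement of $W_C$ in $\mathcal F_C$. Then $\mathcal F=W_{\mathcal Q}\oplus\bigoplus_CD_C$ is an orthogonal decomposition. Write $f=f_0+\sum_Cf_C$ accordingly. If $C'\not\subset C$, the restriction of $f_{C'}$ to $C$ belongs to $W_C$, and so does that of $f_0$. Hence
$$Q_C(f)=Q_C\Big(f_C+\sum_{C'\subsetneq C}f_{C'}\Big).$$

The orthogonal projection onto $W_{C'}$ is a weighted average of the $\iota_{C',a}^*f(a)$, so it is a contraction for $\|\cdot\|$. It annihilates $f_{C'}$, and therefore $\|f_{C'}\|\le2d_{C'}(f_{C'})$. Also, $q_e(f_{C'})=0$ on the arcs of the children of $C'$. By (2.5), for $C'\subsetneq C$,
$$Q_C(f_{C'})\le Ke^{-\sigma_C/\varepsilon}\|f_{C'}\|^2\le\frac K\kappa\,e^{-(\sigma_C-\sigma_{C'})/\varepsilon}\,Q_{C'}(f_{C'})\le K\gamma\,Q_{C'}(f_{C'}).$$
The triangle inequality for the seminorms $\sqrt{Q_C}$ now gives
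$$Q(f)=[1+O(\sqrt\gamma)]\sum_CQ_C(f_C).$$
By min-max, the eigenvalues of $-L^\rho$ agree up to $1+O(\sqrt\gamma)$ with a list made of $\dim W^G$ zeros and the nonzero eigenvalues of the forms $Q_C$ on $\mathcal F_C$.

**Step 3: separating the children.** On $\mathcal F_C$, replace the total mass of each child $B$ by $\mu_B^0$. This changes the eigenvalues by a factor $1+O(\delta)$. By (6.6), the operator associated with $Q_C$ becomes
$$\operatorname{diag}\big(r_Be^{-\Gamma_B/\varepsilon}\big)(1-\mathbf P).$$
The mass $\mu_B^0$ is of the order of $e^{(\Gamma_B-\sigma_C)/\varepsilon}$. Apply Lemma 6.2 to the graph of children, with the contractions $\iota^*T_e\iota$, with levels given by decreasing values of $\Gamma_B$, and with $\beta=K\delta$. The form on the level $\Gamma_B=H$ corresponds to the Schur complement $e^{-H/\varepsilon}M_{C,H}$. This finishes the proof. ∎

*Proof of Theorem 3.4.* Put $\beta=Ke^{-\theta'/\varepsilon}$. Part 1 is Lemma 6.2, applied to $\mathcal Q$ with levels given by increasing values of $V_a$.

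For part 2, move the ends of each arc $e$ to $o(e)$ and $o(\bar e)$, that is, put
$$\tilde q_e(f)=|f(o(e))-\rho(g_e)f(o(\bar e))|^2,\qquad\tilde Q=\tfrac12\sum_eJ_e\tilde q_e .$$
Since $\mathcal T$ is the minimal spanning tree, $e_-$ is joined to $o(e)$, and $e_+$ to $o(\bar e)$, by arcs of $\mathcal T$ lower than $e$. On these arcs $g_{e'}=1$. Hence
$$\Big|\sqrt{\tilde q_e(f)}-\sqrt{q_e(f)}\Big|\le2\sum_{e'\in\mathcal T,\ V_{e'}<V_e}\sqrt{q_{e'}(f)} .$$
Each $e'$ in this sum satisfies $J_e\le\beta J_{e'}$. Minkowski's inequality gives $\tilde Q=[1+O(\sqrt\beta)]\,Q$. We may therefore replace $Q$ by $\tilde Q$ in the definition of $\operatorname{cap}_v$.

The form $\tilde Q$ lives on the tree that joins each vertex to its tributaries. It is the sum of the terms $J_b|f(b)-f(a)|^2$, where $b$ is a tributary of $a$, and of the terms $\frac12J_e|f(a)-\rho(g_e)f(a)|^2$, where $e\notin\mathcal T$ and $o(e)=a$. For $w\in W$ we have
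$$\min_{w'\in W_b}\big[\langle w',Y_bw'\rangle+J_b|w'-w|^2\big]=J_b|w|^2-J_b^2\big\langle w,(Y_b+J_b)^{-1}P_bw\big\rangle.$$
By induction, $\langle w,Y_aw\rangle$ is thus the minimum, given $f(a)=w$, of the part of $\tilde Q$ that involves only $a$ and its iterated tributaries.

Now compute the capacity at level $V_a$. The iterated tributaries of $a$ are higher than $a$, so they are unconstrained. The vertex of which $a$ is a tributary is lower, so $f$ vanishes there, which adds $J_a|w|^2$. Setting $f=0$ at all remaining vertices makes every other term vanish. The capacity for $\tilde Q$ is therefore $\langle w,(Y_a+J_a)w\rangle$, and part 2 follows from part 1. ∎

## 7 Proofs – Expected first-hitting times

*Proof of Theorem 3.5.* A closed class of the skeleton chain on $\mathcal P_H$ remains a closed class until it is merged. It then forms a cycle $C$ with $\Gamma_C>\Lambda_C\ge H$, and by the definition of $H$ this cycle meets $\mathcal A$. So the skeleton chain almost surely reaches a member of $\mathcal P_H$ that meets $\mathcal A$. By (C4), the system (3.4) is invertible, with inverse bounded by $K$.

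The orbit of the process is itself a Markov process, with generator $L^\rho$ for the trivial representation. For this representation $\gamma\le K\delta$. Put $f(a)=e^{-H/\varepsilon}\,\mathbb E_a[\tau_{\mathcal A}]$ and $N=\|f\|+1$. Then $f\ge0$, $f=0$ on $\mathcal A$, and $\mathbb Lf=-1$ outside $\mathcal A$.

Let $B\in\mathcal P_H$ have arcs. The bound (6.3) holds at all $a\in B\setminus\mathcal A$. At $a\in B\cap\mathcal A$ we have $\xi_B(a)\ge0$, because $f$ is minimal there. Since $\sum_a\xi_B(a)=0$, the bound (6.3) holds on all of $B$. As in Proposition 6.1, we get constants $\phi_B$ with $f=\phi_B+O(\delta N)$ on each $B\in\mathcal P_H$.

If $B$ meets $\mathcal A$, this gives $\phi_B=O(\delta N)$. Otherwise $\Gamma_B\le H$, and (6.4) holds with $R_B\mathbb Lf=-1$, so that
$$\phi_B-\sum_{B'}P(B,B')\phi_{B'}=\frac{\mathbf 1_{\{\Gamma_B=H\}}}{r_B}+O(\delta N).$$
Hence $f=t_B+O(\delta N)$ on each $B$. For $\delta\le1/K$ this implies $N\le K$, and the theorem follows. ∎
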